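\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}

\title{A time-uniform weak error for the Marcus--Lushnikov process\\ with singular sum kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

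\begin{document}
\maketitle

\begin{abstract}
For the kernel $x^{-\alpha}+y^{-\alpha}$, Baudelet and Catellier proved that the Marcus--Lushnikov process with $N$ particles approximates the Smoluchowski equation with a weak error of order $N^{-1}$. Their result holds on bounded time intervals, for smooth observables, and under a negative moment of order $(7+\varepsilon)\alpha$.

We prove this rate uniformly over all times, for every kernel $a(x)+a(y)$ with $a$ positive and non-increasing, and with no regularity in the mass variable. For observables with bounded derivatives, no moment is needed and the constant depends neither on the kernel nor on the initial law. For the unbounded observables of Baudelet and Catellier, the negative moment of order $3\alpha$ is necessary and sufficient. We also obtain a Poisson approximation for hard-threshold observables. The proof represents the process by arcs merging on a circle, and shows that at any time a perturbation reaches only a bounded number of clusters on average.
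\end{abstract}

\section{Introduction}

The \emph{Smoluchowski coagulation equation} (SCE) is the mean-field model for clusters that merge two at a time. If masses $x$ and $y$ merge at rate $K(x,y)$, the concentration $\mu_t$ satisfies, for bounded measurable $f$,
\begin{equation}\label{eq:SCE}
\br{f,\mu_t}=\br{f,\mu}+\frac12\int_0^t\!\iint K(x,y)\,[f(x+y)-f(x)-f(y)]\,\mu_s(\dd x)\mu_s(\dd y)\dd s .
\end{equation}
Its particle approximation is the \emph{Marcus--Lushnikov process} \cite{Marcus,Lushnikov}. One starts with $N$ clusters, lets each pair merge at rate $K(x,y)/N$, and records the measure $M^N_t$ that gives weight $1/N$ to the mass of each cluster. In this paper the initial masses are i.i.d.\ with law $\mu$. We refer to \cite{Aldous,Norris} for the general theory.

\paragraph{Context and objective.}
Let $K_\alpha(x,y)=x^{-\alpha}+y^{-\alpha}$ with $\alpha>0$, and write $\|\mu\|_{\psi_p}=\int(1+x^{-p\alpha})\,\mu(\dd x)$. Baudelet and Catellier \cite[Theorem 2.19]{BC} proved that, for $t\le T$,
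\begin{equation}\label{eq:BC}
\big|\E F(M^N_t)-F(\mu_t)\big|\le c_F\,\frac{c_\varepsilon\|\mu\|_{\psi_{7+\varepsilon}}\|\mu\|_{\psi_2}\,e^{cT(1+T)\|\mu\|_{\psi_2}}}{N}.
\end{equation}
To our knowledge this is the only weak error estimate for $K_\alpha$. It has three restrictions. It gives no information beyond times of order $\sqrt{\log N}$. It needs a high negative moment. Finally, the derivative of $F$ must be smooth in the mass variable, which excludes the number of clusters in a given range of masses. The observable that motivates \cite{BC}, namely the event that two clusters exceed a given mass, is also left untreated there. We address the following question.
\begin{center}
\emph{Which of these restrictions does the rate $N^{-1}$ actually require?}
\end{center}

\paragraph{Main result.}
For observables with bounded derivatives it requires none of them.

\begin{theorem}[Informal statement]
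Let $K(x,y)=a(x)+a(y)$ with $a$ positive and non-increasing, and let $\mu$ be any probability measure on $(0,\infty)$. There is an absolute constant $C$ such that, in total variation norm and for all $N\ge1$,
\[
\frac1N\le\sup_{t\ge0}\big\|\E M^N_t-\mu_t\big\|\le\frac CN .
\]
If the flat derivative of $F$ is bounded and Lipschitz in total variation, then
\[
\sup_{t\ge0}\big|\E F(M^N_t)-F(\mu_t)\big|\le\frac{C(F)}N .
\]
For $K=K_\alpha$, a time-uniform bound of order $N^{-1}$ holds for all the observables of \cite{BC} if and only if $\|\mu\|_{\psi_3}<\infty$.
\end{theorem}

The proof of \eqref{eq:BC} differentiates the Smoluchowski flow and applies Gronwall's lemma. We use a spatial picture instead. Place the particles on a circle, and let a cluster of mass $x$ merge with its right neighbour at rate $a(x)$. Up to a random change of time, this is exactly the Marcus--Lushnikov process. On a half-line, up to a deterministic change of time, the same rule produces the solution of \eqref{eq:SCE}. The key estimate, Proposition~\ref{prop:barrier}, finds within a few typical cluster lengths of any point a boundary between clusters that survives whatever happens elsewhere. At every time the circle therefore splits into nearly independent blocks, each holding a bounded number of clusters on average.

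\paragraph{Related work.}
For other classes of kernels, and on bounded time intervals, Cepeda and Fournier \cite{CF} proved the strong rate $N^{-1/2}$, and Kolokoltsov \cite{Kolo} proved the weak rate $N^{-1}$ and a central limit theorem. Time-uniform weak errors for diffusions on the torus are obtained in \cite{DT}.

The link between one-dimensional coalescence and \eqref{eq:SCE} is known. Faggionato, Martinelli, Roberto and Toninelli \cite{FMRT} showed that nearest-neighbour coalescence organised in epochs preserves the renewal property, and wrote down the resulting mean-field equation. Berger, Procaccia, Schmid and Sharon \cite{BPSS} relate the one-dimensional cluster--cluster model, by a change of time, to the discrete SCE with kernel $K_\alpha$. Arcs in uniform cyclic order have been used to represent other finite coalescents \cite{CM,Baur}. Our use of a random range of dependence follows the idea of stabilization \cite{PY}. Exchanging a sample with an independent copy is a standard way to obtain weak errors, see \cite{CST}. Lemma~\ref{lem:apriori}(iv) is a particle version of the exponential moment bound \cite[Proposition 2.8]{BC}. What we add is the scale-free bound on the range of dependence and the analysis of the random time change to order $N^{-1}$.

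\paragraph{Outline.}
Section~\ref{sec:main} states the results. Section~\ref{sec:line} solves the SCE on the half-line and proves the key estimate. Section~\ref{sec:circle} studies the circle, and Section~\ref{sec:proofs} proves the weak error bound. The appendices treat the necessity of the third moment and the hard threshold.

\section{Definitions, assumptions, and main results}\label{sec:main}

\subsection{Notation}

We fix a non-increasing function $a:(0,\infty)\to(0,\infty)$ and a probability measure $\mu$ on $(0,\infty)$. We set
\[
K(x,y)=a(x)+a(y),\qquad \Delta_{x,y}=\delta_{x+y}-\delta_x-\delta_y .
\]
The total variation norm is $\|\nu\|=\br{1,|\nu|}$. The letters $C,c$ denote positive absolute constants, and $C_q$ depends only on $q$.

For a random variable $Z$ and a number $x>0$, we write
\[
Z=\OO(x)\qquad\text{if}\qquad \|Z\|_{L^q}\le C_q\,x\quad\text{for every }1\le q<\infty .
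\]
Such bounds can be added and integrated by Minkowski's inequality, and multiplied by H\"older's inequality. When a lemma assumes $\Gamma=\OO(1)$, no independence is required, and the constant in its conclusion depends only on the corresponding $C_q$.

\subsection{The Smoluchowski coagulation equation}

A solution of the SCE is a measurable family $(\mu_t)_{t\ge0}$ of finite positive measures such that, for all $t$, we have $\int_0^t\br{K,\mu_s\otimes\mu_s}\dd s<\infty$ and \eqref{eq:SCE} holds.

\begin{lemma}\label{lem:wp}
The SCE has a unique solution. Its total mass $n_t=\br{1,\mu_t}$ is continuous and strictly decreasing, tends to $0$, and satisfies $n_s\le (t/s)\,n_t$ for $0<s\le t$. If $g\ge0$ is non-increasing, then $\br{g,\mu_t}\le n_t\br{g,\mu}$.
\end{lemma}

The proof is in Section~\ref{sec:line}. We write $m_t=Nn_t$ for the number of clusters predicted by the equation.

\subsection{The Marcus--Lushnikov process}

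A \emph{configuration} is a measure $\nu=\frac1N\sum_{i\le k}\delta_{x_i}$ with $k\le N$. The process $M=M^N$ starts from $\frac1N\sum_{i\le N}\delta_{X_i}$, with $X_i$ i.i.d.\ of law $\mu$, and has generator
\[
\LN F(\nu)=\frac1N\sum_{i\ne j}a(x_i)\Big[F\big(\nu+\tfrac1N\Delta_{x_i,x_j}\big)-F(\nu)\Big].
\]
Given $M_0$, it is a finite Markov chain. We use repeatedly that a merger cannot increase $\br{g,\nu}$ when $g\ge0$ is non-increasing.

\subsection{Main results}

\subsubsection*{Assumptions on $F$}

Let $w:(0,\infty)\to[1,\infty)$ be non-increasing, and put $\Lambda(\nu)=1+\br{w^2,\nu}$. Let $\mathcal D$ be the set of positive measures with $\|\nu\|\le1$ and $\br{w^2,\nu}<\infty$.

\begin{assumption}\label{ass:F}
The function $F:\mathcal D\to\mathbb R$ is measurable. There are a jointly measurable function $\delta F$, the flat derivative, and constants $c_1,c_2$ such that, for all $\nu,\nu'\in\mathcal D$ and $z>0$,
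\begin{gather*}
F(\nu')-F(\nu)=\int_0^1\br{\delta F((1-\theta)\nu+\theta\nu';\cdot),\nu'-\nu}\dd\theta,\qquad
|\delta F(\nu;z)|\le c_1\Lambda(\nu)\,w(z),\\
|\delta F(\nu;z)-\delta F(\nu';z)|\le c_2\big(\Lambda(\nu)+\Lambda(\nu')\big)\,w(z)\,\br{w,|\nu-\nu'|}.
\end{gather*}
\end{assumption}

\begin{remark}\label{rem:BC}
No continuity in $z$ is assumed. For $w=1$, the derivative is only required to be bounded and Lipschitz in total variation. If $F$ satisfies \cite[Assumption 1]{BC} with constant $c_F$, then it satisfies Assumption~\ref{ass:F} with $w(x)=1+x^{-\alpha}$ and $c_1=c_2=c_F$. This follows from the first and third conditions there, because $1+\|\nu\|_{\psi_2}\le\Lambda(\nu)$ and the distance $W_{\psi_1}(\nu,\nu')$ of \cite{BC} is at most $\br{w,|\nu-\nu'|}$.
\end{remark}

\subsubsection*{Statements}

\begin{theorem}\label{thm:main}
Let $F$ satisfy Assumption~\ref{ass:F}, and suppose that $\kappa=\br{w^3,\mu}^{1/3}$ is finite. Then for all $N\ge1$ and $t\ge0$,
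\[
\big|\E F(M^N_t)-F(\mu_t)\big|\le C\,\frac{c_1\kappa^3+c_2\kappa^4\,n_t}{N},
\]
where $C$ is an absolute constant.
\end{theorem}

For $w=1$ we have $\kappa=1$, and nothing is assumed on $\mu$. The factor $n_t$ keeps the bound meaningful as $\mu_t$ tends to $0$. If $F(\nu)=G(\nu/n_t)$ and $G$ has a bounded Lipschitz derivative, the error is at most $C(G)/m_t$, so it is small as long as many clusters remain.

\begin{corollary}\label{cor:TV}
For all $N,j\ge1$,
\[
\sup_{t\ge0}\big\|\E\big[(M^N_t)^{\otimes j}\big]-\mu_t^{\otimes j}\big\|\le\frac{Cj^2}N,
\qquad\text{and}\qquad
\sup_{t\ge0}\big\|\E M^N_t-\mu_t\big\|\ge\frac1N .
\]
\end{corollary}

\begin{corollary}\label{cor:BC}
Let $K=K_\alpha$. If $F$ satisfies \cite[Assumption 1]{BC} with constant $c_F$, then
\[
\sup_{t\ge0}\big|\E F(M^N_t)-F(\mu_t)\big|\le\frac{C\,c_F\,\|\mu\|_{\psi_3}^{4/3}}N .
\]
Conversely, there is an $F$ in this class whose error is unbounded on $(0,T]$, for every $N$ and $T$, whenever $\|\mu\|_{\psi_2}<\infty$ and $\|\mu\|_{\psi_3}=\infty$.
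\end{corollary}

The condition $\|\mu\|_{\psi_2}<\infty$ is the one under which $F(\mu)$ is defined. Our last result concerns hard thresholds. The case $k_\star=2$ is the observable singled out in \cite{BC}.

\begin{theorem}\label{thm:threshold}
Let $\varepsilon>0$ and let $k_\star\ge1$ be an integer. For all $N\ge1$, $t\ge0$ and $x_\star>0$, with $\lambda=N\mu_t([x_\star,\infty))$,
\[
\Big|\PP\big(NM^N_t([x_\star,\infty))\ge k_\star\big)-\sum_{k\ge k_\star}e^{-\lambda}\frac{\lambda^k}{k!}\Big|\le C(\varepsilon,k_\star)\,m_t^{-1/2+\varepsilon}.
\]
\end{theorem}

We do not claim that the exponent in Theorem~\ref{thm:threshold} is optimal. All our proofs use the independence of the initial masses, so they do not replace the estimate \cite[Theorem 2.18]{BC} for deterministic initial configurations.

\subsection{Outline and proof strategies}

A normalisation and a truncation, carried out in Section~\ref{sec:trunc}, reduce Theorem~\ref{thm:main} to the following setting.

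\begin{assumption}\label{ass:red}
Assumption~\ref{ass:F} holds, $F(0)=0$ and $\br{w^3,\mu}\le2$. Moreover, one of the following is true.
\begin{enumerate}[label=(\alph*),nosep]
\item $\br{w^{9/2},\mu}\le6N$.
\item Assumption~\ref{ass:F} holds with $\Lambda$ replaced by the constant $1$. In this case $\Lambda$ denotes that constant everywhere below.
\end{enumerate}
\end{assumption}

Let $Y_t$ be the empirical measure of the circle model run with the deterministic clock of the SCE, as defined in Section~\ref{sec:rep}. We split the error in two.

\begin{theorem}\label{thm:static}
Under Assumption~\ref{ass:red}, if $m_t\ge13$, then $|\E F(Y_t)-F(\mu_t)|\le C(c_1+n_tc_2)/N$.
\end{theorem}

\begin{theorem}\label{thm:clock}
Under Assumption~\ref{ass:red}, if $m_t\ge13$, then $|\E F(M_t)-\E F(Y_t)|\le C(c_1+n_tc_2)/N$.
\end{theorem}

For the first theorem, $\E Y_t$ is exponentially close to $\mu_t$, and we handle the nonlinearity of $F$ by resampling the neighbourhood of one block. For the second, the two clocks differ by a relative amount $m_t^{-1/2}$. To first order this difference is a nearly centred sum over blocks, so the same resampling applies. The second-order term has size $n_t/m_t=1/N$.

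\section{The Smoluchowski equation and its renewal structure}\label{sec:line}

\subsection{The half-line model and well-posedness}

Let $\omega_i=(X_i,\Pi_i)$, $i\ge1$, be i.i.d., where $X_i$ has law $\mu$ and $\Pi_i$ is an independent Poisson process of unit intensity on $(0,\infty)^2$. Place the particles in a row, put \emph{wall} $i$ just after particle $i$, and add a wall $0$ that never falls.

The \emph{gap} of wall $i$ at time $\sigma$ is $\gamma_i(\sigma)=X_{j+1}+\dots+X_i$, where $j<i$ is the nearest standing wall. If wall $i$ is standing, these particles form a \emph{cluster}, which ends at $i$ and has length $i-j$. Wall $i$ falls at the first time $\sigma$ at which $\Pi_i$ has a point $(\sigma,y)$ with $y\le a(\gamma_i(\sigma-))$. This defines the system by induction on $i$.

The \emph{half-line from $j$} is the same system built from $(\omega_i)_{i>j}$, with wall $j$ permanent. Two properties are immediate. Gaps only grow. As long as wall $j$ stands, the walls after it evolve exactly as in the half-line from $j$. We call the second property \emph{screening}.

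Let $L_\sigma$ and $S_\sigma$ be the length and mass of the first cluster at time $\sigma$. Then $L_\sigma$ is at most the first $i$ for which $\Pi_i$ has no point in $(0,\sigma]\times(0,a(X_i)]$, so $\E L_\sigma<\infty$. Also, $L_\sigma$ is a stopping time for the sequence $(\omega_i)$. By screening, the successive clusters at time $\sigma$ are therefore i.i.d. Set
\[
p^\ell_\sigma=\PP(L_\sigma=\ell,\ S_\sigma\in\cdot\,),\qquad p_\sigma=\sum_{\ell\ge1}p^\ell_\sigma,\qquad\beta(\sigma)=\br{a,p_\sigma}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
The process $L$ jumps from $j$ to $\ell$ at time $\rho$ exactly when $L_{\rho-}=j$, the process $\Pi_j$ has a point $(\rho,y)$ with $y\le a(S_{\rho-})$, and $\ell$ is the first standing wall at time $\rho$ in the half-line from $j$. The last condition is independent of the other two. By Mecke's formula for $\Pi_j$, such jumps, marked by the masses $x,x'$ that merge, have intensity
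\[
a(x)\,p^j_\rho(\dd x)\,p^{\ell-j}_\rho(\dd x')\dd\rho .
\]
After the jump, wall $\ell$ falls at the constant rate $a(x+x')$. Hence
\begin{equation}\label{eq:rec}
p^1_\sigma=e^{-\sigma a}\mu,\qquad
p^\ell_\sigma=\sum_{j=1}^{\ell-1}\int_0^\sigma e^{-(\sigma-\rho)a}\big((ap^j_\rho)*p^{\ell-j}_\rho\big)\dd\rho\quad(\ell\ge2).
\end{equation}
The mean number of jumps in a time interval is the integral of $\beta$ over that interval. It is finite because $\E L_\sigma<\infty$. Summing the increments of $L$ over the jumps gives $\E L_\sigma=1+\int_0^\sigma\beta(\rho)\,\E L_\rho\dd\rho$. Solving this, and summing the increments of $f(S)$ in the same way, we get
\begin{equation}\label{eq:p}
\E L_\sigma=\exp\int_0^\sigma\beta,\qquad p_\sigma=\mu+\int_0^\sigma\big[(ap_\rho)*p_\rho-ap_\rho\big]\dd\rho .
\end{equation}

\emph{Existence.} Define $\tau(t)$, $n_t$ and $\mu_t$ by
\begin{equation}\label{eq:tau}
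\int_0^{\tau(t)}\E L_\sigma\dd\sigma=t,\qquad n_t=\tau'(t)=\frac1{\E L_{\tau(t)}},\qquad\mu_t=n_t\,p_{\tau(t)} .
\end{equation}
By \eqref{eq:p}, $\partial_t\mu_t=n_t^2\,[(ap)*p-ap-\beta p]$, evaluated at $\tau(t)$. This is \eqref{eq:SCE}.

Since $S$ is non-decreasing, $(1/n_t)'=\beta(\tau(t))$ is positive and non-increasing. Thus $1/n$ is increasing and concave, which gives $sn_s\le tn_t$. Every wall other than $0$ eventually falls, so $n_t\to0$. The bound on $\br{g,\mu_t}$ follows from $S_\sigma\ge X_1$.

\emph{Uniqueness.} Let $\tilde p$ be a probability-valued solution of the second equation in \eqref{eq:p}, with $\br{a,\tilde p}$ locally integrable. Variation of constants on each $[\varepsilon,\infty)$, where $a$ is bounded, gives
\[
\tilde p_\sigma=e^{-\sigma a}\mu+\int_0^\sigma e^{-(\sigma-\rho)a}\big((a\tilde p_\rho)*\tilde p_\rho\big)\dd\rho .
\]
By \eqref{eq:rec} and induction on $j$, we have $\tilde p_\sigma\ge\sum_{\ell\le j}p^\ell_\sigma$. Hence $\tilde p_\sigma\ge p_\sigma$, and equality holds because both have mass one.

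Now let $\tilde\mu$ solve the SCE, with total mass $\tilde n$. While $\tilde n>0$, the measure $\tilde\mu/\tilde n$, read in the time $\tilde\tau=\int_0^\cdot\tilde n$, is such a solution $\tilde p$. Taking $f=1$ in \eqref{eq:SCE} then gives $\tilde\tau'=\exp(-\int_0^{\tilde\tau}\beta)$. So $\tilde\tau=\tau$ and $\tilde\mu_t=\mu_t$. In particular the continuous function $\tilde n$ never vanishes.
\end{proof}

\subsection{Walls that survive in every environment}

The rule for falling walls also makes sense on a circle of $N$ particles, with walls indexed by $\mathbb Z/N\mathbb Z$. There no wall is permanent. A lone wall has the total mass as its gap, and once it falls there is no cluster. Screening still holds.

\begin{proposition}\label{prop:barrier}
For each $t\ge0$ there is a stopping time $R\ge1$ for $(\omega_i)_{i\ge1}$, with $\E R\le6/n_t$, that has the following property. If $\omega_1,\dots,\omega_R$ occupy consecutive sites of a half-line or a circle, then the wall after the last of them stands at time $\tau(t)$, whatever the data at the other sites.
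\end{proposition}

\begin{proof}
Choose $J\ge1$ and $0=\sigma_0\le\dots\le\sigma_J=\tau(t)$ so that $\int_{\sigma_j}^{\sigma_{j+1}}\beta$ equals $1/2$ for $j<J-1$ and is at most $1/2$ for $j=J-1$. Then $\E L_{\sigma_j}=e^{j/2}\le1/n_t$ for $j<J$.

Set $R_0=0$. Given $R_j$, consider the half-line from $R_j$ at time $\sigma_j$. Call a standing wall $i>R_j$ \emph{safe} if $\Pi_i$ has no point in $(\sigma_j,\sigma_{j+1}]\times(0,a(\gamma_i(\sigma_j))]$. Let $R_{j+1}$ be the first safe wall, and let $R=R_J$. These are stopping times.

We claim that, in any environment, wall $R_j$ stands at time $\sigma_j$. This is clear for $j=0$. If it holds for $j$, then by screening wall $R_{j+1}$ stands at time $\sigma_j$, with the same gap as in the half-line from $R_j$. Its gap can only grow and $a$ is non-increasing. Being safe, it still stands at time $\sigma_{j+1}$.

The clusters of the half-line from $R_j$ at time $\sigma_j$, each marked by whether its final wall is safe, are i.i.d. The probability of an unsafe mark equals the probability that $L$ jumps in $(\sigma_j,\sigma_{j+1}]$, which is at most $1/2$. Wald's identity gives $\E(R_{j+1}-R_j)\le2\,\E L_{\sigma_j}$. Therefore
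\[
\E R\le2\sum_{j<J}e^{j/2}\le\frac{2}{1-e^{-1/2}}\cdot\frac1{n_t}\le\frac6{n_t}.\qedhere
\]
\end{proof}

Call an interval of sites \emph{good} (for time $t$) if the value of $R$ computed from its data is at most its length. This depends only on the data in the interval. By Markov's inequality, an interval of length at least $h_t=\lceil12/n_t\rceil$ is good with probability at least $1/2$. Disjoint intervals are independent, so
\begin{equation}\label{eq:tail}
\PP(L_{\tau(t)}>jh_t)\le2^{-j}\qquad(j=1,2,\dots).
\end{equation}

\section{Estimates for the circle model}\label{sec:circle}

\subsection{Representation of the Marcus--Lushnikov process}\label{sec:rep}

Consider the circle with data $\omega=(\omega_1,\dots,\omega_N)$. For an arc $I$, let $\xi_I(s)$ be the sum of $\delta_{\gamma_i(\tau(s))}$ over the walls $i\in I$ that stand at time $\tau(s)$. Put
\[
Y_s=\frac1N\,\xi_{\mathbb Z/N\mathbb Z}(s),\qquad k_s=N\br{1,Y_s},\qquad\zeta_s=\frac{k_s-1}{m_s}-1 .
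\]
By rotation invariance, $\E\xi_I(s)=|I|\,\E Y_s$.

\begin{lemma}\label{lem:rep}
The process $M$ can be built from $\omega$, together with stopping times $T(s)$ of $M$, non-decreasing in $s$ and with $T(0)=0$, such that almost surely
\[
M_{T(s)}=Y_s\quad\text{if }T(s)<\infty,\qquad\qquad T(s)=\int_0^s\frac{\dd r}{1+\zeta_r}\quad\text{if }k_s\ge2 .
\]
\end{lemma}

\begin{proof}
By exchangeability, we may view the particles as labelled, with given masses, and placed in uniformly random order. Suppose that there are $k\ge2$ clusters, of masses $x_1,\dots,x_k$, and that their cyclic order is uniform given the past of the partition into clusters. Cluster $i$ merges with its right neighbour at rate $a(x_i)$, whatever the order. That neighbour is uniform among the other $k-1$ clusters. The cyclic orders in which $j$ follows $i$ are in bijection with the cyclic orders of the new clusters, so the order is still uniform after the merger.

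By induction, the partition is a Markov chain in which each pair merges at rate $K(x_i,x_j)/(k-1)$. Multiply each holding time by $N/(k-1)$, and freeze the process when $k=1$. The result is $M$. At time $r$ of $M$, the circle has run for a time $\int_0^r(\br{1,M_{r'}}-1/N)\dd r'$. Let $T(s)$ be the first $r$ at which this reaches $\tau(s)$. The formula for $T$ follows from $\tau'=n$.
\end{proof}

\subsection{A priori bounds}

Fix $s$. Let $u(r)$ be the probability that wall $r$ of the half-line stands at time $\tau(s)$, with $u(0)=1$. This is the renewal sequence of $L=L_{\tau(s)}$.

Let $i_1<\dots<i_j<i_{j+1}=i_1+N$. The walls $i_1,\dots,i_j$ all stand on the circle if and only if, for each $l$, wall $i_{l+1}$ stands in the half-line from $i_l$ (with the data extended periodically). To see this, apply screening up to the first time one of them falls. In that case the clusters on the circle are those of these half-lines. The $j$ conditions involve disjoint sets of data, so they are independent. We refer to this as \emph{factorisation}. Applied to the two ends of a cluster, it gives
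\begin{equation}\label{eq:onepoint}
\E Y_s=\sum_{\ell=1}^Nu(N-\ell)\,p^\ell_{\tau(s)} .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $\bar n=n_s+1/N$, and let $g\ge0$ be non-increasing. Then:
\begin{enumerate}[label=(\roman*),nosep]
\item $\br{1,\xi_I(s)}=\OO(1+|I|n_s)$ for every arc $I$;
\item $\E\br{g,Y_s}\le C\bar n\br{g,\mu}$;
\item $\E[\br{g,Y_s}^2]\le C\bar n\big(\br{g,\mu}^2+\br{g^2,\mu}/N\big)$;
\item $\E\br{e^{sn_sa/2},Y_s}\le C\bar n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=n_s$ and $U(r)=\sum_{j<r}u(j)$. We first show that, for $r\ge1$,
\begin{equation}\label{eq:u}
r\,u(r)\le U(r)\le C(1+rn).
\end{equation}
By \eqref{eq:tail} and $\E L=1/n$, there is $h\le C/n$ with $\E(L\wedge h)\ge1/(2n)$. Wald's identity gives $U(r)\,\E(L\wedge h)\le r+h$, which is the second inequality.

For the first, let $\hat p(z)=\E z^L$ and $\hat u(z)=\sum_ru(r)z^r=1/(1-\hat p(z))$. Then $z\hat u'=(z\hat p'\hat u)\,\hat u$. For $j\ge1$, the coefficient of $z^j$ in $z\hat p'\hat u$ is $\sum_\ell\ell\,\PP(L=\ell)\,u(j-\ell)$. By factorisation, this is the probability that a given particle belongs to a cluster on a circle of $j$ particles. It is therefore at most $1$. Comparing coefficients of $z^r$ proves \eqref{eq:u}.

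(i) After splitting $I$ in two, we may assume $|I|\le\lceil N/2\rceil$. For $i_1<\dots<i_j$ in $I$ we then have $i_1+N-i_j\ge N/2$. Factorisation and \eqref{eq:u} give
\[
\E\binom{\br{1,\xi_I(s)}}{j}\le|I|\,U(|I|)^{j-1}\,C\bar n\le C^j(1+|I|n)^j .
\]

(ii) By \eqref{eq:onepoint} and \eqref{eq:u}, clusters of length at most $N/2$ contribute at most $C\bar n\br{g,\mu}$. There is at most one longer cluster, and it contains particle $N$ or particle $\lceil N/2\rceil$. It contributes at most $2\br{g,\mu}/N$.

(iii) Let $\bar g(r)$ be the value of $\E\br{g,Y_s}$ for a circle of $r$ particles. By factorisation it equals $\E[g(\gamma_r);\text{ wall $r$ stands}]$ on the half-line, and
\[
\E[\br{g,Y_s}^2]=\frac1N\,\E\br{g^2,Y_s}+\frac1N\sum_{r=1}^{N-1}\bar g(r)\,\bar g(N-r).
\]
Apply (ii) to the first term. In each product, apply (ii) to the factor with the larger argument and bound the other by $\br{g,\mu}$.

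(iv) Wall $i$ falls at rate $a(\gamma_i)$. Hence, for $\sigma\ge\tau(s/2)$, the process
\[
\one\{i\text{ stands at time }\sigma\}\,\exp\int_{\tau(s/2)}^\sigma a(\gamma_i(\rho))\dd\rho
\]
is a non-negative local martingale. Since gaps grow and $\tau(s)-\tau(s/2)\ge sn_s/2$, the left side of (iv) is at most $\E\br{1,Y_{s/2}}$. Conclude by (ii) and $n_{s/2}\le2n_s$.
\end{proof}

\subsection{Blocks and local resampling}\label{sec:blocks}

Fix $t$ with $m_t\ge13$. Cut the circle into $\lfloor N/h_t\rfloor$ \emph{blocks}, with lengths in $[h_t,2h_t)$. Their number lies between $m_t/26$ and $m_t$. We write $\xi_b(s)$ for the measure attached to block $b$, and $\xi_b=\xi_b(t)$. Proposition~\ref{prop:barrier} and screening give the following property.

\medskip
\noindent\emph{Locality.} If a block $d\ne b$ is good, then $(\xi_b(s))_{s\le t}$ is determined by the data in the blocks $d,d+1,\dots,b$.
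\medskip

Define the non-increasing function $v=1+tn_t\,a$. Then
\begin{equation}\label{eq:block}
\br{1,\xi_b(s)}=\OO(n_s/n_t)\quad(s\le t),\qquad\qquad\br{v^4,\xi_b(s)}=\OO(1)\quad(s\ge t/2).
\end{equation}
The first bound is Lemma~\ref{lem:apriori}(i). For the second, monotonicity lets us take $s=t/2$. By Lemma~\ref{lem:apriori}(iv), $\E\br{v^q,\xi_b(t/2)}\le C_q$ for all $q$. So the largest value of $v$ among these clusters is $\OO(1)$, and so is their number.

Let $\omega'$ be an independent copy of $\omega$. Call a block \emph{firm} if it is good for both $\omega$ and $\omega'$. Blocks are firm independently, each with probability at least $1/4$. For a block $b$ we define a set $J_b$ and an exchange of data as follows.
\begin{itemize}[nosep]
\item If at least two blocks other than $b$ are firm, let $b^-$ and $b^+$ be the nearest firm blocks strictly before and after $b$. Put $J_b=\{b^-,\dots,b^+\}$, and exchange $\omega$ and $\omega'$ on the blocks $b^-,\dots,b$.
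\item Otherwise, let $J_b$ consist of all blocks, and exchange $\omega$ and $\omega'$ everywhere.
\end{itemize}
Let $\omega^b$ be what $\omega$ becomes. A superscript $b$ marks quantities computed from $\omega^b$. Put $\eta_b=\sum_{d\in J_b}(\xi_d+\xi^b_d)$.

\begin{lemma}\label{lem:swap}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item The exchange is an involution that preserves $J_b$ and the law of $(\omega,\omega')$.
\item For $s\le t$, $\xi^b_b(s)$ is the value of $\xi_b(s)$ computed from $\omega'$. In particular it is independent of $\omega$.
\item $\xi^b_d=\xi_d$ for $d\notin J_b$. Hence $|Y^b_t-Y_t|\le\eta_b/N$.
\item If $\Gamma_{b,d}=\OO(1)$, then the sum of $\Gamma_{b,d}\one\{d\in J_b\}$ over $b$, or over $d$, is $\OO(1)$. In particular $\br{v^4,\eta_b}=\OO(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging whole blocks does not change the set of firm blocks. On the event that this set takes a given value, the map is a fixed permutation of i.i.d.\ coordinates that leaves the event invariant. This proves (i). Statements (ii) and (iii) follow from locality, applied with the good blocks $b^-$ and $b^+$ respectively. Finally, $\PP(|J_b|>2j+1)\le2(3/4)^j$. Thus $\PP(d\in J_b)$ decays geometrically in the cyclic distance between $b$ and $d$, and (iv) follows from H\"older's and Minkowski's inequalities.
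\end{proof}

\begin{lemma}\label{lem:mean}
If $m_t\ge1$, then
\[
\|\E Y_t-\mu_t\|\le Cn_te^{-cm_t},\qquad|\E\zeta_t|\le C/m_t,\qquad\zeta_t=\OO(m_t^{-1/2}).
\]
\end{lemma}

\begin{proof}
For $m_t<13$ this follows from Lemma~\ref{lem:apriori}(i). Otherwise, let $b$ be the last block. Consider a circle of $N'>N$ particles with the same first $N$ data, and let $Y'_t$ be its empirical measure. By locality, $\xi_b$ is the same on both circles unless no other block is good, an event of probability at most $Ce^{-cm_t}$. Cauchy--Schwarz and Lemma~\ref{lem:apriori}(i) give $h_t\|\E Y_t-\E Y'_t\|\le Ce^{-cm_t}$.

Since $\PP(L=1)>0$, the renewal theorem gives $u(r)\to1/\E L=n_t$. By \eqref{eq:onepoint} and dominated convergence, $\|\E Y'_t-\mu_t\|\to0$ as $N'\to\infty$. This proves the first bound, and the second follows from it.

Now replace $\omega$ by $\omega'$ on a single block $b$. By locality only the $\xi_d$ with $d\in J_b$ can change, so $k_t$ changes by $\OO(1)$. The martingale differences $D_b$ of $k_t$, obtained by revealing the blocks one at a time, are conditional expectations of these changes, so they are $\OO(1)$. Burkholder's inequality $\|\sum_bD_b\|_{L^q}^2\le C_q\sum_b\|D_b\|_{L^q}^2$, valid for $q\ge2$, gives $k_t-\E k_t=\OO(\sqrt{m_t})$.
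\end{proof}

\subsection{Control of the random clock}

\begin{lemma}\label{lem:clock}
Let $t>0$ and $m_t\ge1$. Put $T'=T(t)\wedge2t$ and $Z=\int_0^t\zeta_s\dd s$. Then $\PP(T(t)>2t)\le C_qm_t^{-q}$ for all $q\ge1$, and
\[
t-T'=\OO(t/\sqrt{m_t}),\qquad t-T'-Z=\OO(t/m_t),\qquad|\E Z|\le Ct/m_t .
\]
\end{lemma}

\begin{proof}
For $j\ge0$ define $s_j$ by $n_{s_j}=\min(1,2^jn_t)$. Let $\Omega$ be the event that $\zeta_{s_j}\ge-1/2$ whenever $s_j>0$. By Lemma~\ref{lem:mean}, $\PP(\Omega^c)\le\sum_jC_q(2^jm_t)^{-q}$.

On $\Omega$, for $s_j>0$ and $s\in[s_{j+1},s_j]$, we have $k_s-1\ge m_{s_j}/2\ge m_s/4$. So $1+\zeta_s\ge1/4$ on $[0,t]$, and $t-T(t)=\int_0^t\zeta_s/(1+\zeta_s)\dd s$. Hence, on $\Omega$,
\[
|t-T(t)|\le4\int_0^t|\zeta_s|\dd s,\qquad|t-T(t)-Z|\le4\int_0^t\zeta_s^2\dd s .
\]
Since $m_s\ge m_t$, the right sides are $\OO(t/\sqrt{m_t})$ and $\OO(t/m_t)$. Markov's inequality gives the bound on $\PP(T(t)>2t)$. The indicator of $\Omega^c\cup\{T(t)>2t\}$ is then $\OO(1/m_t)$, and on this event we use $|t-T'|\le t$ and $Z=\OO(t)$. The bound on $\E Z$ follows from Lemma~\ref{lem:mean}.
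\end{proof}

\subsection{Weighted estimates}

Put $\Psi(\nu)=\Lambda(\nu)\br{w^2,\nu}$. Under Assumption~\ref{ass:red} we have $|F|\le c_1\Psi$.

\begin{lemma}\label{lem:weights}
Let Assumption~\ref{ass:red} hold, and let $\Gamma$, $\Gamma_I$ and $\Gamma_b$ be non-negative and $\OO(1)$.
\begin{enumerate}[label=(\roman*)]
\item For every $s$ and every partition of the circle into at most $1+m_s$ arcs $I$,
\[
\E\Big[\Lambda(Y_s)\,\frac1N\sum_I\Gamma_I\br{w^2,\xi_I(s)}\Big]\le C(n_s+1/N).
\]
In particular $\E[\Gamma\,\Psi(Y_s)]\le C(n_s+1/N)$.
\item If $m_t\ge13$, then $\sum_b\E\big[\Gamma_b\,(\Lambda(Y_t)+\Lambda(Y^b_t))\,\br{w^2,\eta_b}\big]\le Cm_t$.
\item For every $t$, $\E[\Gamma\,\Psi(M_t)]\le C(n_t+1/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply H\"older's inequality jointly to the expectation and the sum over clusters. The left side is at most
\[
\Big(\E\big[\Lambda(Y_s)^{9/8}\br{w^{9/4},Y_s}\big]\Big)^{8/9}\Big(\frac1N\sum_I\E\big[\Gamma_I^9\br{1,\xi_I(s)}\big]\Big)^{1/9}.
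\]
The second bracket is at most $C(n_s+1/N)$ by Lemma~\ref{lem:apriori}(i). So is the first. In case (b) this is Lemma~\ref{lem:apriori}(ii). In case (a), Jensen's inequality gives $\Lambda(Y_s)^{9/8}\le C(1+\br{w^{9/4},Y_s})$, and we also use Lemma~\ref{lem:apriori}(iii) with $g=w^{9/4}$.

(ii) Let $V=\sum_{d\in J_b}\br{w^2,\xi_d}$, so that $\br{w^2,\eta_b}=V+V^b$. The difference $\Lambda(Y^b_t)-\Lambda(Y_t)$ is either $0$ or $(V^b-V)/N$. Therefore
\[
(\Lambda(Y_t)+\Lambda(Y^b_t))(V+V^b)\le2\Lambda(Y_t)V+2\Lambda(Y^b_t)V^b .
\]
By Lemma~\ref{lem:swap}(i), the second term contributes like the first, with $\Gamma_b$ replaced by a variable of the same law. For the first term, interchange the sums over $b$ and $d$, and apply (i) with the factors $\sum_b\Gamma_b\one\{d\in J_b\}=\OO(1)$.

(iii) Let $\bar n=\max(n_t,1/N)$. For $j\ge1$ define $s_j$ by $n_{s_j}=\min(1,2^j\bar n)$. Then $s_j\le t/2$, and $s_j=0$ for large $j$. Mergers do not increase $\Psi$. Considering the first $j$ with $T(s_j)\le t$, we obtain
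\[
\Psi(M_t)\le\Psi(Y_{s_1})+\sum_{j:\,s_j>0}\one\{T(s_j)>2s_j\}\,\Psi(Y_{s_{j+1}}).
\]
In this sum $m_{s_j}\ge2^j$, so the indicator is $\OO(4^{-j})$ by Lemma~\ref{lem:clock}. By (i), $\E[\Gamma\,\Psi(M_t)]\le C\sum_{j\ge0}4^{-j}2^{j}\bar n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In the first two subsections we write $n=n_t$, $m=m_t$ and $Y=Y_t$, and we use the blocks of Section~\ref{sec:blocks}. After dividing $F$ by $c_1+nc_2$, we may assume that $c_1\le1$ and $c_2\le1/n$.

\subsection{Proof of Theorem~\ref{thm:static}}

Define the random function $f=\int_0^1\delta F((1-\theta)\mu_t+\theta Y;\cdot)\dd\theta$, so that $F(Y)-F(\mu_t)=\br{f,Y-\mu_t}$. Since $\Lambda(\mu_t)\le3$, Lemma~\ref{lem:swap}(iii) gives
\[
|f|\le C\Lambda(Y)\,w,\qquad|f^b-f|\le\frac Cm\,(\Lambda(Y)+\Lambda(Y^b))\,\br{w,\eta_b}\,w .
\]
By Lemma~\ref{lem:swap}(i) and (ii), $\E\br{f,\xi_b}=\E\br{f^b,\xi^b_b}$ and $\E\br{f,\xi^b_b}=\E\br{f,\E\xi_b}$. Summing over $b$,
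\[
\E F(Y)-F(\mu_t)=\E\br{f,\E Y-\mu_t}+\frac1N\sum_b\E\br{f^b-f,\xi^b_b}.
\]
By Cauchy--Schwarz and Lemmas~\ref{lem:apriori}(ii) and~\ref{lem:mean}, the first term is bounded in absolute value by
\[
C\br{w^2,\E Y+\mu_t}^{1/2}\,\|\E Y-\mu_t\|^{1/2}\le Cne^{-cm}\le C/N .
\]
For the second, use $\xi^b_b\le\eta_b$ and $\br{w,\eta_b}^2\le\br{1,\eta_b}\br{w^2,\eta_b}$. This bounds it by
\[
\frac C{Nm}\sum_b\E\big[\br{1,\eta_b}\,(\Lambda(Y)+\Lambda(Y^b))\,\br{w^2,\eta_b}\big],
\]
which is at most $C/N$ by Lemmas~\ref{lem:swap}(iv) and~\ref{lem:weights}(ii).\qed

\subsection{Proof of Theorem~\ref{thm:clock}}

Since $M_0=Y_0$, we assume $t>0$. For a configuration $\nu$ define
\begin{gather*}
H(\nu)=\iint a(x)\br{\delta F(\nu;\cdot),\Delta_{x,y}}\,\nu(\dd x)\nu(\dd y),\\
A(\nu)=1+\frac{\br{v^4,\nu}}n,\qquad B(\nu)=\Big(1+\frac{\br{w^2,\nu}}n\Big)^{1/2},\qquad
\Phi(\nu)=A(\nu)^4\Lambda(\nu)\Big(1+\frac{\br{vw^2,\nu}}n\Big).
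\end{gather*}
Mergers do not increase $A$, $B$, $\Lambda$ or $\Phi$, and $|F|\le n\Phi$. Put $\Phi_*=\Phi(Y_{t/2})$, so that $\Phi(Y)\le\Phi_*$. We have $A(Y_{t/2})=\OO(1)$ by \eqref{eq:block}. Also $\Lambda\le1+\Psi$, and $\br{vw^2,\xi}\le\br{v,\xi}\br{w^2,\xi}$ for $\xi=\xi_b(t/2)$. Hence Lemma~\ref{lem:weights}(i) gives
\begin{equation}\label{eq:Phi}
\E[\Gamma\,\Phi_*]\le C\qquad\text{whenever }0\le\Gamma=\OO(1).
\end{equation}

\begin{lemma}\label{lem:H}
Let $\nu=\frac1N\sum_i\delta_{x_i}$ and $\nu'$ be configurations, and let a bar denote the larger of the values at $\nu$ and $\nu'$. Then
\begin{gather}
|H(\nu)|\le\frac{Cn}t\,\Phi(\nu),\qquad|\LN F(\nu)-H(\nu)|\le\frac C{Nt}\,\Phi(\nu),\label{eq:H1}\\
|H(\nu)-H(\nu')|\le\frac Ct\,\bar A^2\bar\Lambda\bar B\,\br{vw,|\nu-\nu'|},\label{eq:H2}\\
\frac1N\sum_{i\ne j}a(x_i)\,\big|H(\nu+\tfrac1N\Delta_{x_i,x_j})-H(\nu)\big|\le\frac{Cn}{t^2}\,\Phi(\nu).\label{eq:H3}
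\end{gather}
\end{lemma}

\begin{proof}
Let $g\ge0$ be non-increasing. Then $\br{g,|\Delta_{x,y}|}\le2g(x)+2g(y)$. Since $a\le v/(tn)$ and $v\ge1$, for positive measures $\nu_1,\nu_2$ we get
\begin{equation}\label{eq:basic}
\iint a(x)\br{g,|\Delta_{x,y}|}\,\nu_1(\dd x)\nu_2(\dd y)\le\frac2{tn}\big(\br{vg,\nu_1}\br{v,\nu_2}+\br{v,\nu_1}\br{vg,\nu_2}\big).
\end{equation}
We also have $\br{v,\nu}\le nA$ and, by Cauchy--Schwarz, $\br{v^2w,\nu}\le nAB$. Taking $g=w$ gives $|H|\le4nA^2\Lambda B/t$, and hence the first bound in \eqref{eq:H1}.

By Assumption~\ref{ass:F}, for $i\ne j$ and $\Delta=\Delta_{x_i,x_j}$,
\[
\big|F(\nu+\tfrac1N\Delta)-F(\nu)-\tfrac1N\br{\delta F(\nu;\cdot),\Delta}\big|\le\frac{C\Lambda(\nu)}{nN^2}\br{w^2,|\Delta|}.
\]
By \eqref{eq:basic} with $g=w^2$, these remainders contribute at most $CA\Lambda\br{vw^2,\nu}/(Ntn)$ to $\LN F-H$. The diagonal terms $i=j$ of $H$ contribute at most $3\Lambda\br{vw,\nu}/(Ntn)$. This proves the second bound in \eqref{eq:H1}.

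For \eqref{eq:H2}, let $\eta=|\nu-\nu'|$. Replacing $\delta F(\nu;\cdot)$ by $\delta F(\nu';\cdot)$ in $H(\nu)$ costs at most $(2\bar\Lambda/n)\br{w,\eta}\cdot4n\bar A^2\bar B/t$. Next, $|\nu\otimes\nu-\nu'\otimes\nu'|\le\eta\otimes\nu+\nu'\otimes\eta$. By \eqref{eq:basic}, replacing the product measure costs at most $C\bar\Lambda\bar A\bar B\br{vw,\eta}/t$.

Finally, \eqref{eq:H3} follows from \eqref{eq:H2} and from \eqref{eq:basic} with $g=vw$, because $A^4\Lambda B^2\le\Phi$.
\end{proof}

Let $T'$ and $Z$ be as in Lemma~\ref{lem:clock}, and set
\[
G_0=\{T(t/2)\le t\},\qquad G=G_0\cap\{T(t)\le2t\}.
\]
By that lemma, $\one_{G^c}=\OO(1/m)$. On $G$ we have $M_{T'}=Y$. On $G_0$ we have $\Phi(M_r)\le\Phi_*$ for all $r\ge t\wedge T'$. Below, $\simeq$ means equality up to an error of at most $C/N=Cn/m$.

\medskip
\textbf{Step 1: Dynkin's formula.} Lemma~\ref{lem:weights}(iii) gives $\E[\one_{G_0^c}|F(M_t)|]\le Cn/m$. By \eqref{eq:Phi}, $\E[\one_{G^c}\,n\Phi_*]\le Cn/m$. Therefore
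\[
\E F(M_t)-\E F(Y)\simeq\E\big[\one_{G_0}(F(M_t)-F(M_{T'}))\big]=\E\Big[\one_{G_0}\int_{T'}^t\LN F(M_r)\dd r\Big],
\]
where the integral is oriented. The equality is optional stopping, applied conditionally on $M_0$. Indeed, $G_0$ is known at time $T(t/2)\wedge t$, which precedes both $t$ and the bounded stopping time $T'$. Since $|t-T'|\le t$, \eqref{eq:H1} and \eqref{eq:Phi} allow us to replace $\LN F$ by $H$.

\medskip
\textbf{Step 2: freezing the drift.} Whichever of $t$ and $T'$ is larger,
\[
\Big|\int_{T'}^t\big(H(M_r)-H(M_{T'})\big)\dd r\Big|\le\sum_{t\wedge T'<r\le t\vee T'}|t-r|\,\big|H(M_r)-H(M_{r-})\big| .
\]
The process $\one_{G_0}\one\{t\wedge T'<r\le t\vee T'\}\,|t-r|$ is predictable. By compensation and \eqref{eq:H3}, the expectation of the sum on $G_0$ is at most $Cnt^{-2}\,\E[(t-T')^2\Phi_*]\le Cn/m$. Thus
\[
\E F(M_t)-\E F(Y)\simeq\E\big[\one_{G_0}(t-T')H(M_{T'})\big]\simeq\E[Z\,H(Y)].
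\]
The last step uses \eqref{eq:H1}, \eqref{eq:Phi}, $\one_{G^c}=\OO(1/m)$ and $t-T'-Z=\OO(t/m)$.

\medskip
\textbf{Step 3: the covariance.} We have $|\E Z|\cdot|\E H(Y)|\le Cn/m$, so it remains to bound the covariance of $Z$ and $H(Y)$. Up to an additive constant, $Z=\sum_bZ_b$, where by \eqref{eq:block}
\[
Z_b=\int_0^t\frac{\br{1,\xi_b(s)}}{m_s}\dd s=\OO(t/m).
\]
By Lemma~\ref{lem:swap}(i) and (ii),
\[
\operatorname{Cov}(Z,H(Y))=\sum_b\E\big[Z^b_b\,(H(Y^b)-H(Y))\big].
\]
Apply \eqref{eq:H2} to $Y$ and $Y^b$. Here $\bar A=\OO(1)$ and $|Y^b-Y|\le\eta_b/N$. Both $\Lambda$ and $B$ are non-decreasing functions of $\br{w^2,\nu}$, so $\bar\Lambda\bar B^2\le\Phi(Y)+\Phi(Y^b)$. Consequently
\[
\bar\Lambda\bar B\br{vw,\eta_b}\le\bar\Lambda\bar B^2+\bar\Lambda\br{vw,\eta_b}^2\le\Phi(Y)+\Phi(Y^b)+\br{v^2,\eta_b}\,\bar\Lambda\,\br{w^2,\eta_b}.
\]
We bound the first two terms by \eqref{eq:Phi} and Lemma~\ref{lem:swap}(i), and the third by Lemma~\ref{lem:weights}(ii). There are at most $m$ blocks, so
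\[
|\operatorname{Cov}(Z,H(Y))|\le\frac tm\cdot\frac C{tN}\cdot m=\frac CN .
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:trunc}

Under Assumption~\ref{ass:red}, Lemmas~\ref{lem:weights}(iii) and~\ref{lem:wp} give
\begin{equation}\label{eq:crude}
\E|F(M_t)|+|F(\mu_t)|\le Cc_1(n_t+1/N).
\end{equation}
Use this when $m_t<13$, and Theorems~\ref{thm:static} and~\ref{thm:clock} otherwise. Under Assumption~\ref{ass:red} we obtain, for all $t$,
\begin{equation}\label{eq:reduced}
|\E F(M_t)-F(\mu_t)|\le C(c_1+n_tc_2)/N .
\end{equation}

In the general case, subtract $F(0)$ and replace $w$ by $\max(1,w/\kappa)$. This replaces $(c_1,c_2)$ by $(\kappa^3c_1,\kappa^4c_2)$. It therefore suffices to prove \eqref{eq:reduced} under Assumption~\ref{ass:F} with $F(0)=0$ and $\br{w^3,\mu}\le2$.

Call a mass $x$ \emph{exceptional} if $w(x)>2N^{2/3}$. This has $\mu$-probability at most $1/(4N^2)$. Let $\mu^\circ$ be $\mu$ conditioned on the other masses, and mark the corresponding objects with $\circ$. Then $\br{w^3,\mu^\circ}\le2$ and $\br{w^{9/2},\mu^\circ}\le6N$, so \eqref{eq:crude} and \eqref{eq:reduced} hold for $\mu^\circ$.

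\medskip
\textbf{Step 1: the particle systems.} Let $D$ be the event that some initial mass is exceptional. Then $\PP(D)\le1/(4N)$, and conditionally on $D^c$ the process $M$ has the law of $M^\circ$. Write $\frac1N\sum_iw(X_i)^r=Q_r+Q'_r$, where $Q'_r$ collects the exceptional particles. Write $M_t=\nu+\nu'$, where $\nu'$ collects the clusters made only of exceptional particles. Passing from $0$ to $\nu$ and then to $M_t$ gives
\[
|F(M_t)|\le c_1(1+Q_2)Q_1+c_1(1+Q_2+Q'_2)Q'_1 .
\]
H\"older's inequality gives $(1+Q_2)Q_1\le2Q_3$. A union bound and independence give $\E[Q_3\one_D]\le1/(2N)$. By independence again,
\[
\E[(1+Q_2+Q'_2)Q'_1]\le3\br{w\one\{w>2N^{2/3}\},\mu}+\br{w^3,\mu}/N\le C/N .
\]
Together with \eqref{eq:crude} for $\mu^\circ$, this yields
\begin{equation}\label{eq:trunc}
|\E F(M_t)-\E F(M^\circ_t)|\le Cc_1/N .
\end{equation}

\textbf{Step 2: the equations.} A linear observable $\br{f,\cdot}$ with $|f|\le w$ satisfies case (b) of Assumption~\ref{ass:red}, with $c_1=1$ and $c_2=0$, for both $\mu$ and $\mu^\circ$. Applying \eqref{eq:reduced} twice and \eqref{eq:trunc} once gives
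\[
\br{w,|\mu_t-\mu^\circ_t|}\le C/N .
\]
Hence $|F(\mu_t)-F(\mu^\circ_t)|\le Cc_1/N$ and $n^\circ_t\le n_t+C/N$. If $m_t\ge1$, then $n^\circ_t\le Cn_t$, and we conclude by \eqref{eq:trunc} and by \eqref{eq:reduced} for $\mu^\circ$. If $m_t<1$, then $n^\circ_t\le C/N$, and we use \eqref{eq:crude} for $\mu^\circ$ instead.\qed

\subsection{Proofs of the corollaries}

For Corollary~\ref{cor:TV}, take $w=1$ and $F(\nu)=\br{f,\nu^{\otimes j}}$ with $|f|\le1$. Assumption~\ref{ass:F} holds with $c_1=j$ and $c_2=j^2$. The lower bound holds because $\br{1,M_t}\ge1/N$ while $n_t\to0$.

The upper bound in Corollary~\ref{cor:BC} follows from Remark~\ref{rem:BC} and $1\le\kappa^3\le4\|\mu\|_{\psi_3}$. The converse is proved in Appendix~\ref{app:sharp}.\qed

\appendix

\section{Necessity of the third moment}\label{app:sharp}

Take a smooth function $\chi$ with values in $[0,1]$, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. Put $\chi_j(x)=\chi(2^{-j}x^{-\alpha})$. The function $\phi(y)=y^3/(1+y^3)$ is increasing and satisfies $|\phi'(y)|+|\phi''(y)|\le Cy$ for $y\ge0$. Define
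\[
F(\nu)=\sum_{j\ge0}8^j\,\phi(\br{\chi_j,\nu}).
\]
We have $\br{\chi_j,\nu}\le C4^{-j}\|\nu\|_{\psi_2}$, so the series converges. For $p=1,2$, the distances $W_{\psi_p}$ of \cite{BC} satisfy $|\br{\chi_j,\nu-\nu'}|\le C2^{-pj}W_{\psi_p}(\nu,\nu')$. Hence $F$ is continuous for $W_{\psi_2}$, with flat derivative
\[
\delta F(\nu;z)=\sum_je_j(\nu)\,g_j(z^{-\alpha}),\qquad e_j(\nu)=4^j\phi'(\br{\chi_j,\nu}),\qquad g_j(r)=2^j\chi(2^{-j}r).
\]
These functions satisfy
\begin{gather*}
|e_j(\nu)|\le C\|\nu\|_{\psi_2},\qquad|e_j(\nu)-e_j(\nu')|\le C\|\nu+\nu'\|_{\psi_2}W_{\psi_p}(\nu,\nu'),\\
\sum_j\big(r^{-1}|g_j(r)|+|g_j'(r)|+r|g_j''(r)|\big)\le C .
\end{gather*}
In the variable $r=z^{-\alpha}$ (see \cite[Remark 2.16]{BC}), these bounds give all the conditions of \cite[Assumption 1]{BC}.

If $X_1\le1$, then $F(M_0)\ge\phi(1/N)X_1^{-3\alpha}/8$. So $\E F(M_0)=\infty$ when $\|\mu\|_{\psi_3}=\infty$. Since $F\ge0$, Fatou's lemma gives $\E F(M_t)\to\infty$ as $t\downarrow0$. On the other hand, $F(\mu_t)\le C\|\mu\|_{\psi_2}^2$ for all $t$.\qed

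\section{Proof of Theorem~\ref{thm:threshold}}

Here constants may depend on $\varepsilon$ and $k_\star$. We may assume that $\varepsilon<1/8$ and that $m=m_t$ is large. It suffices to prove the bound with $3\varepsilon$ in place of $\varepsilon$. Call a cluster \emph{large} if its mass is at least $x_\star$. Put $n=n_t$ and
\[
\NC(\nu)=N\nu([x_\star,\infty)),\qquad\vartheta=m^{-1/2+\varepsilon}\le\tfrac14,\qquad t_\pm=(1\pm\vartheta)t,\qquad\mathcal E=\vartheta m^\varepsilon(1+\lambda).
\]
For $t=0$, Steps 1 and 2 are not needed.

\medskip
\textbf{Step 1: the mean varies little on $[t_-,t_+]$.} Let $\sigma_0=\tau(t/2)$, and let $\tilde p^{\,\ell}$ be given by \eqref{eq:rec} with initial law $p_{\sigma_0}$. By uniqueness, $p_{\sigma_0+\sigma}=\sum_\ell\tilde p^{\,\ell}_\sigma$. Induction on $\ell$ in \eqref{eq:rec} shows that
\[
\tilde p^{\,\ell}_{y\sigma}\le y^{\ell-1}\,\tilde p^{\,\ell}_\sigma\qquad(y\ge1).
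\]
Let $t_-\le s\le s'\le t_+$. The ratio $y=(\tau(s')-\sigma_0)/(\tau(s)-\sigma_0)$ is at most $1+C\vartheta$. At time $\tau(s')-\sigma_0$, the restarted system has mean cluster length $n_{t/2}/n_{s'}\le3$. By \eqref{eq:tail}, the terms with $\ell>m^\varepsilon$ have total mass at most $Cm^{-2}$. So the non-decreasing function $\pi(s)=p_{\tau(s)}([x_\star,\infty))$ satisfies
\[
\pi(s')\le(1+C\vartheta m^\varepsilon)\,\pi(s)+Cm^{-2}.
\]
Lemma~\ref{lem:wp} gives $|n_s/n-1|\le C\vartheta$. With Lemma~\ref{lem:mean}, we conclude that $|\E\NC(Y_s)-\lambda|\le C\mathcal E$ on $[t_-,t_+]$.

\medskip
\textbf{Step 2: removing the time change.} The count $\NC(Y_s)$ can decrease only when the wall ending a large cluster falls, and then it decreases by one. The mean number of such falls in $[t_-,t_+]$ is
\[
\int_{t_-}^{t_+}Nn_s\,\E\br{a\one_{[x_\star,\infty)},Y_s}\dd s .
\]
We have $tn\,a\one_{[x_\star,\infty)}\le m^\varepsilon\one_{[x_\star,\infty)}+m^{-1}v^{1+1/\varepsilon}$. By Step 1 and Lemma~\ref{lem:apriori}(iv), the integral is at most $C\mathcal E$. The total variation of $s\mapsto\NC(Y_s)$ on $[t_-,t_+]$ is its net increment plus twice its total decrease, so it has mean at most $C\mathcal E$.

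By Lemma~\ref{lem:clock}, $T(t_-)\le t\le T(t_+)<\infty$ with probability at least $1-C/m$. On this event $M_t=Y_s$ for some $s\in[t_-,t_+]$, and $|\NC(M_t)-\NC(Y_t)|$ is at most that total variation.

\medskip
\textbf{Step 3: comparison with the half-line.} Extend $\omega_1,\dots,\omega_N$ to a half-line. Let $V$ be the number of large clusters among its first $\lfloor m\rfloor$ clusters at time $\tau(t)$. It is binomial with parameters $\lfloor m\rfloor$ and $\lambda/m$.

Let $I=\{1,\dots,\lceil\vartheta N\rceil\}$ and $I'=\{1,\dots,N\}\setminus I$. By \eqref{eq:tail} and Burkholder's inequality, the $j$-th cluster of the half-line ends at $j/n+\OO(\sqrt j/n)$. Hence, with probability at least $1-C/m$, the following both hold.
\begin{itemize}[nosep]
\item The arc $I$ contains a good interval, so the clusters ending in $I'$ are the same on the circle and on the half-line.
\item The $j$-th cluster of the half-line ends in $I'$ for $2\vartheta m\le j\le(1-\vartheta)m$, and beyond $N$ for $j\ge(1+\vartheta)m$.
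\end{itemize}
On this event, $|\NC(Y_t)-V|$ is at most the number of large clusters of the circle that end in $I$, plus the number of large clusters of the half-line with $j<2\vartheta m$ or $|j-m|<\vartheta m$. This sum has mean at most $C\vartheta(1+\lambda)$.

\medskip
\textbf{Step 4: conclusion.} We have found a variable $\Sigma\ge0$ with $\E\Sigma\le C\mathcal E$ such that $|\NC(M_t)-V|\le\Sigma$ with probability at least $1-C/m$.

If $\lambda\le m^\varepsilon$, then $\PP(\NC(M_t)\ne V)\le Cm^{-1/2+3\varepsilon}$. By Le Cam's inequality \cite{LeCam}, a binomial law with parameters $k,p$ is within $2kp^2$ of the Poisson law of mean $kp$ in total variation norm. So the law of $V$ is within $C(\lambda+\lambda^2)/m$ of the Poisson law of mean $\lambda$, and the claim follows.

If $\lambda>m^\varepsilon$, then $k_\star\le\lambda/4$. Chernoff's and Markov's inequalities give
\[
\PP(\NC(M_t)<k_\star)\le\PP(V\le\lambda/2)+\PP(\Sigma\ge\lambda/4)+C/m\le Cm^{-1/2+2\varepsilon}.
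\]
The corresponding Poisson probability is at most $C/m$.\qed

\end{document}
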